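\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\opt}{\mathsf{opt}}

\title{Bipartizing (Pseudo-)Disk Graphs: \\ A Short Proof of a Ratio Better than 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A disk graph records which pairs in a finite family of disks in the plane intersect.
The \textsc{Bipartization} problem asks for a smallest set of vertices whose removal leaves a bipartite graph.
In 2024, Lokshtanov, Panolan, Saurabh, Xue and Zehavi showed that on disk graphs this problem can be approximated within a constant factor smaller than $3$.
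Their proof balances three solutions, one of them random and one recursive, and then derandomizes the result.
We give a much shorter proof.
Our algorithm rounds a linear program at a threshold, spares one color class of the rounded vertices, and makes a single call to an algorithm for planar graphs.
It is deterministic, needs no geometric realization, and has ratio $2.99$.
The same rounding beats the ratio $3$ on pseudo-disk graphs and with vertex weights.
\end{abstract}

\section{Introduction}

A graph is a \textit{disk graph} if its vertices can be mapped to closed disks in $\mathbb{R}^2$ so that two vertices are adjacent exactly when their disks meet.
Such a map is called a \textit{realization}.
The class contains all planar graphs and all unit-disk graphs.
This paper concerns \textsc{Bipartization}, or \textsc{Odd Cycle Transversal}, on disk graphs: find as few vertices as possible that together meet every odd cycle.

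On planar graphs, the primal-dual method of Goemans and Williamson~\cite{GW98}, as refined by Berman and Yaroslavtsev~\cite{BY12}, approximates the problem within a factor of $\frac{12}{5}$.
A disk graph without triangles is planar~\cite{Kra96}, and this leads to a folklore $3$-approximation on disk graphs: delete a maximal family of disjoint triangles and run the planar algorithm on the rest.
The loss occurs in the first step, which may pay three vertices for each vertex of the optimum.

Lokshtanov, Panolan, Saurabh, Xue and Zehavi~\cite{LPSXZ24} were the first to obtain a ratio $3-\alpha$ for a constant $\alpha>0$.
They compare the folklore solution with a second one built by random sampling and a third one built recursively.
An optimization over two parameters then gives an expected ratio of about $2.99993$, and a separate construction based on distance-$3$ independent sets removes the randomness at some further loss.
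We know of no other proof of their theorem.
Here we prove it by one rounding step, in the following explicit form.

\begin{theorem}\label{thm-main}
\textsc{Bipartization} on disk graphs admits a deterministic polynomial-time $2.99$-approximation algorithm that does not need a realization of the input graph.
\end{theorem}

The idea is as follows.
Solve a linear relaxation, and let $x_v$ be the value of a vertex $v$.
Vertices with $x_v$ clearly above $\frac13$ are cheap to delete.
Once they are gone, every vertex of a triangle has $x_v\approx\frac13$, so deleting it costs about $3x_v$.
Handing it to the planar algorithm instead costs only $\frac{12}{5}x_v$.
We may do this for any independent set of such vertices, since no triangle can survive inside an independent set.
Finally, these vertices induce a $K_4$-free disk graph, which is $13$-colorable, so one independent set holds a constant fraction of them.

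The complete proof is in Section~\ref{sec-algorithm}.
It uses no statement from~\cite{LPSXZ24}.
Apart from the ellipsoid method, it relies only on the two published results behind the folklore algorithm, with the planar guarantee taken in its primal-dual form.

As in~\cite{LPSXZ24}, the result extends to \textit{pseudo-disk graphs}.
These are defined like disk graphs, using sets homeomorphic to a disk whose boundaries have at most two common points per pair.
Our proof also allows vertex weights.

\begin{theorem}\label{thm-pseudo}
For some constant $\alpha>0$, \textsc{Bipartization} on pseudo-disk graphs with nonnegative vertex weights admits a deterministic polynomial-time $(3-\alpha)$-approximation algorithm that does not need a realization.
\end{theorem}

Section~\ref{sec-generalization} proves this extension.
It also gives a short proof, free of linear programming, of the general theorem of~\cite{LPSXZ24} on vertex-deletion problems.
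Neither is needed for Theorem~\ref{thm-main}.

\paragraph{Other related work.}
Solving a relaxation and then sparing a color class is Hochbaum's method~\cite{Hoc83} for \textsc{Vertex Cover} on $k$-colorable graphs.
It was developed for hypergraphs by Aharoni, Holzman and Krivelevich~\cite{AHK96} and by Krivelevich~\cite{Kri97}.
Bonnet and Rz\k{a}\.{z}ewski~\cite{BR24} use colorings in the same spirit for \textsc{Vertex Cover} on string graphs.
In our setting the spared vertices are not free, because they may lie on long odd cycles; the point is that the planar algorithm handles them at a discount.
The idea of eliminating copies of $K_4$ to obtain a sparse graph is taken from~\cite{LPSXZ24}.
The recent quasi-polynomial approximation schemes of~\cite{LPSXZ26} apply to pseudo-disk graphs, but they require a target class of bounded treewidth and so do not cover \textsc{Bipartization}.

\section{Preliminaries}

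For a graph $G$ and a set $U\subseteq V(G)$, we write $G[U]$ for the subgraph induced by $U$, and $G-U$ for the subgraph induced by the other vertices.
For $x\in\mathbb{R}^{V(G)}$, we write $x(U)=\sum_{v\in U}x_v$.
A \textit{$k$-coloring} is a partition of $V(G)$ into $k$ independent sets, which may be empty.
A graph is \textit{$d$-degenerate} if each nonempty induced subgraph has a vertex of degree at most $d$.
Such a graph can be $(d+1)$-colored in polynomial time: remove a vertex of minimum degree, color the rest, and give the removed vertex a color unused by its neighbors.

An \textit{odd cycle transversal} (OCT) of $G$ is a set of vertices meeting every odd cycle, and $\opt$ denotes the minimum size of one.
A \textit{fractional OCT} is a vector $x\in[0,1]^{V(G)}$ with $x(V(C))\geq 1$ for every odd cycle $C$.
Its restriction to an induced subgraph is a fractional OCT of that subgraph.
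We use the following two results.

\begin{fact}[\cite{Kra96}]\label{fact-planar}
Every triangle-free pseudo-disk graph, and hence every triangle-free disk graph, is planar.
\end{fact}

\begin{fact}[\cite{BY12}, building on \cite{GW98}]\label{fact-lp}
Let $\rho=\frac{12}{5}$.
There is a deterministic polynomial-time algorithm \textsc{PlanarBip} which, given a planar graph $F$, returns an OCT $X$ of $F$ such that $|X|\leq\rho\cdot x(V(F))$ for every fractional OCT $x$ of $F$.
Given weights $w\geq0$, it achieves $w(X)\leq\rho\sum_v w_vx_v$.
\end{fact}

The algorithm is primal-dual, so it compares $X$ with a fractional packing of odd cycles, and the form above follows by weak duality; see also the account in~\cite{STV23}.
The paper~\cite{LPSXZ24} quotes the ratio $\frac94$ from~\cite{GW98}.
We use the more conservative value $\frac{12}{5}$ recorded in~\cite{BY12,STV23}.
Any constant $\rho<3$ would lead to a ratio below $3$.

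\section{Our algorithm}\label{sec-algorithm}

We first prove the coloring bound that we need, then state the algorithm, and then analyze it.

\subsection{Preparation: coloring the $K_4$-free case}

The next lemma is classical (see~\cite{MBHRR95,MPW98}, and also~\cite{LPSXZ24}).
We include its proof.

\begin{lemma}\label{lem-color}
Every $K_4$-free disk graph is $12$-degenerate, and can therefore be $13$-colored in polynomial time without a realization.
\end{lemma}
\begin{proof}
The class is closed under induced subgraphs, so it suffices to find one vertex of degree at most $12$.
Fix a realization and let $D$ be a smallest disk, with center $o$ and radius $r$.
Cover the plane by six sectors of angle $60^\circ$ with apex $o$.
Suppose that two neighbors of $D$ have centers $p,q$ in the same sector and radii $r_p,r_q$, where $|op|\leq|oq|$.
The law of cosines gives $|pq|^2\leq|op|^2+|oq|^2-|op|\,|oq|\leq|oq|^2$.
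Hence $|pq|\leq|oq|\leq r+r_q\leq r_p+r_q$, and the two neighbors intersect.
Thus the neighbors centered in one sector form a clique together with $D$, and there are at most two of them.
\end{proof}

\subsection{The main algorithm}

Let $G$ be the input graph and $V=V(G)$.
We use the linear program
\begin{equation}\label{eq-lp}
\min\bigl\{\,x(V)\;:\; x \text{ is a fractional OCT of } G,\ \ x(K)\geq2 \text{ for every $4$-clique } K\,\bigr\}.
\end{equation}
Every OCT contains at least two vertices of each $4$-clique, so the value of~\eqref{eq-lp} is at most $\opt$.

The program can be solved in polynomial time by the ellipsoid method~\cite{GLS81}, using the standard separation routine.
The clique constraints are checked one by one.
For the cycle constraints, give each edge $uv$ the length $(x_u+x_v)/2$, and find a shortest closed walk with an odd number of edges by shortest-path computations in the bipartite double cover of $G$.
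This walk contains an odd cycle of no greater length.

Algorithm~\ref{alg-oct} rounds an optimal solution $x$.
Its parameters are
\[
k=13 \qquad\text{and}\qquad \alpha=\frac{3-\rho}{4k}.
\]
We think of $b_v=(3-\alpha)x_v$ as the \textit{budget} of the vertex $v$.

\begin{algorithm}[h]
\caption{$\textsc{RoundAndSpare}(G)$}\label{alg-oct}
\begin{algorithmic}[1]
\State $x\leftarrow$ an optimal solution of~\eqref{eq-lp}, and $b\leftarrow(3-\alpha)x$
\State $H\leftarrow\{v: b_v\geq1\}$ and $M\leftarrow\{v:1-\alpha\leq b_v<1\}$
\State $I\leftarrow$ a largest class in a $k$-coloring of $G[M]$
\State $S\leftarrow H\cup(M\setminus I)$
\State \textbf{return} $S\cup X$, where $X=\textsc{PlanarBip}(G-S)$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

We check that lines~3 and~5 can be carried out, and then that the total budget pays for the output.

\begin{observation}\label{obs-valid}
$G[M]$ is $K_4$-free, and $G-S$ is triangle-free.
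\end{observation}
\begin{proof}
A $4$-clique has total budget at least $2(3-\alpha)>4$, so it contains a vertex of $H$ and cannot lie in $M$.
A triangle has total budget at least $3-\alpha$.
If it avoids $H$, then each of its three budgets is below $1$, so each is above $1-\alpha$, and the triangle lies in $M$.
A triangle of $G-S$ would therefore lie in $M\setminus S=I$, which is independent.
\end{proof}

\begin{lemma}\label{lem-cost}
$|S\cup X|\leq b(V)$.
\end{lemma}
\begin{proof}
Charge $1$ to each $v\in S$ and $\rho x_v$ to each $v\notin S$.
As $x$ restricts to a fractional OCT of $G-S$, Fact~\ref{fact-lp} shows that the charges add up to at least $|S|+|X|$.
Call the budget of a vertex minus its charge its \textit{surplus}.
\begin{itemize}
\item A vertex of $H$ has surplus $b_v-1\geq0$.
\item A vertex outside $H\cup M$ has surplus $(3-\alpha-\rho)x_v\geq0$.
\item A vertex of $M\setminus I$ has surplus $b_v-1\geq-\alpha$.
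\item A vertex of $I$ has $x_v\geq\frac{1-\alpha}{3-\alpha}\geq\frac14$, because $\alpha\leq\frac13$.
Its surplus is therefore $(3-\alpha-\rho)x_v=(4k-1)\alpha x_v\geq(k-1)\alpha$.
\end{itemize}
Since $I$ is a largest color class, $|M\setminus I|\leq(k-1)|I|$.
So the total surplus is nonnegative.
\end{proof}

\paragraph{Putting everything together.}
By Observation~\ref{obs-valid}, Lemma~\ref{lem-color} provides the coloring in line~3, and Fact~\ref{fact-planar} shows that the graph in line~5 is planar.
Hence the algorithm returns an OCT of $G$.
Every step is deterministic, takes polynomial time, and uses only the graph.
By Lemma~\ref{lem-cost}, the output has size at most $(3-\alpha)\,x(V)\leq(3-\alpha)\,\opt$.
As $\alpha=\frac{3}{260}>\frac1{100}$, this proves Theorem~\ref{thm-main}. \qed

\section{Generalizations}\label{sec-generalization}

\subsection{Pseudo-disks and weights}

Besides Fact~\ref{fact-planar}, disks entered the proof only through Lemma~\ref{lem-color}.
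For pseudo-disks in general position, Micek and Pinchasi~\cite{MP13} proved a bound that allows $k=56$.
With a larger constant, the bound follows from Fact~\ref{fact-planar} alone.
Like theirs, our argument uses the sampling method of Clarkson and Shor~\cite{CS89}.

\begin{lemma}\label{lem-pseudo}
A $K_4$-free graph whose triangle-free induced subgraphs are all planar is $728$-degenerate.
\end{lemma}
\begin{proof}
Let $d$ be the least integer for which the graph is $d$-degenerate, and suppose $d\geq729$.
Pass to an induced subgraph of minimum degree $d$, with $n$ vertices and $m\geq dn/2$ edges.
Order its vertices so that each has at most $d$ later neighbors.
Recall that a triangle-free planar graph has at most twice as many edges as vertices.
The later neighbors of a vertex induce such a graph, so each vertex is the first vertex of at most $2d$ triangles.

Sample each vertex independently with probability $p=d^{-2/3}$, and then discard the first vertex of every sampled triangle.
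The remaining vertices induce a triangle-free graph, which has at most $2pn$ edges in expectation.
A sampled edge $e$ is lost only if some sampled triangle $T$ has its first vertex in $e$.
There are at most $4dm$ possible pairs $(e,T)$ with $e\not\subseteq T$, each on four vertices, and at most $4dn$ with $e\subseteq T$.
Hence
\[
p^2m\leq 2pn+4dm\,p^4+4dn\,p^3 .
\]
Dividing by $p^2m$ and using $n/m\leq2/d$ gives $1\leq 8d^{-1/3}+8d^{-2/3}\leq\frac{80}{81}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pseudo}]
Let $w$ be the weights.
Run Algorithm~\ref{alg-oct} with $k=729$ and $\alpha=\frac{3-\rho}{4k}$; the coloring now comes from Fact~\ref{fact-planar} and Lemma~\ref{lem-pseudo}.
Use the objective $\sum_v w_vx_v$ in~\eqref{eq-lp}, let $I$ be a heaviest color class, and use the weighted version of \textsc{PlanarBip}.
Observation~\ref{obs-valid} is unchanged.
In the proof of Lemma~\ref{lem-cost}, multiply the budget and the charge of each vertex $v$ by $w_v$.
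The total surplus is then at least $\alpha\bigl((k-1)w(I)-w(M\setminus I)\bigr)\geq0$.
\end{proof}

\subsection{Other vertex-deletion problems}

Fix a graph property that is inherited by induced subgraphs and fails for every graph containing a triangle.
A \textit{solution} for a graph $G$ is a set $O\subseteq V(G)$ such that $G-O$ has the property, and the goal is to find a smallest solution.
The following theorem is due to Lokshtanov et al.~\cite{LPSXZ24}.

\begin{theorem}\label{thm-general}
Let $0<\delta\leq1$.
If such a problem has a polynomial-time $(3-\delta)$-approximation algorithm on planar graphs, then it has a polynomial-time $(3-\alpha)$-approximation algorithm on pseudo-disk graphs, for some $\alpha>0$.
\end{theorem}

No linear relaxation is given here, but we can still spare a color class.
We keep the preprocessing and the first solution of~\cite{LPSXZ24}.
Their sampling, recursion and derandomization are replaced by the following lemma, which is a local-ratio step in the sense of~\cite{BE85}.
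Write $\sigma=3-\delta\geq2$.

\begin{lemma}\label{lem-capacity}
Given a pseudo-disk graph $F$ and an independent set $I$ that meets all its triangles, one can find in polynomial time a solution of size at most $\sigma|O|+2|O\setminus I|$, for every solution $O$ for $F$.
\end{lemma}
\begin{proof}
Give capacity $1$ to the vertices of $I$ and capacity $2$ to all others.
Greedily choose a maximal family of triangles in which the number $\ell_v$ of triangles containing each vertex $v$ is at most its capacity.
Let $t$ be the size of the family, and let $Z$ be the set of vertices that reach their capacity.
Every triangle has one vertex in $I$ and two outside $I$, so
\[
|Z|\leq t+\frac{2t}{2}=2t\leq 2\sum_{v\in O}\ell_v .
\]
The set $Z$ meets every chosen triangle in its vertex from $I$, and every other triangle by maximality.
So $F-Z$ is planar, and the planar algorithm finds a solution $X$ for it with $|X|\leq\sigma|O\setminus Z|$.
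We return $Z\cup X$.
In the two bounds, a vertex $v\in O$ contributes $2\ell_v$, plus $\sigma$ if $v\notin Z$.
This is at most $\max\{2,\sigma\}=\sigma$ for $v\in I$, and at most $\max\{4,2+\sigma\}=\sigma+2$ for $v\notin I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
First delete a maximal family of disjoint $4$-cliques.
Every solution contains at least half of the deleted vertices, so it suffices to reach a ratio $3-\alpha\geq2$ on a $K_4$-free graph $G$.

Let $P$ be the vertex set of a maximal family of disjoint triangles in $G$.
Let $O$ be an optimal solution, and put $p=|O\cap P|$ and $q=|O\setminus P|$, so that $|P|\leq3p$.
Deleting $P$ and running the planar algorithm gives a solution $S_0$ with
\begin{equation}\label{eq-first}
|S_0|\leq 3p+\sigma q .
\end{equation}
Next, color $G[P]$ with classes $I_1,\dots,I_k$, where $k=729$ (or $k=13$ for disk graphs).
The class $I_i$ meets every triangle of $G-(P\setminus I_i)$.
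Deleting $P\setminus I_i$ and applying Lemma~\ref{lem-capacity} gives a solution $S_i$ with $|S_i|\leq|P|-|I_i|+\sigma|O\cap I_i|+(\sigma+2)q$.
Averaging over $i$ yields
\begin{equation}\label{eq-second}
\frac1k\sum_{i=1}^k|S_i|\leq\Bigl(1-\frac1k\Bigr)3p+\frac{\sigma p}{k}+(\sigma+2)q=\Bigl(3-\frac\delta k\Bigr)p+(\sigma+2)q .
\end{equation}
Add $1-\frac\delta3$ times~\eqref{eq-first} to $\frac\delta3$ times~\eqref{eq-second}.
It follows that the smallest of $S_0,\dots,S_k$ has size at most
\[
\Bigl(3-\frac{\delta^2}{3k}\Bigr)p+\Bigl(3-\frac\delta3\Bigr)q\leq\Bigl(3-\frac{\delta^2}{3k}\Bigr)|O| . \qedhere
\]
\end{proof}

For \textsc{Bipartization} on disk graphs we may take $\delta=\frac35$ and $k=13$.
This gives a second deterministic algorithm, with ratio below $2.991$, which solves no linear program and uses only the approximation ratio of \textsc{PlanarBip}.

\end{document}
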